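\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{topic}[1]
{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation. #1.}\ \ignorespaces}
{\par\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
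\newcommand{\Val}{\operatorname{Val}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HT}{H^{*}_{\Theta}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\oW}[1]{\overline{W}{}^{#1}}
\newcommand{\oV}[1]{\overline{V}_{#1}}
\newcommand{\W}[1]{W_{[#1]}}
\newcommand{\epic}{\twoheadrightarrow}
\newcommand{\ops}[1]{\langle\langle #1\rangle\rangle}
\newcommand{\vth}{\vartheta}
\newcommand{\vare}{\varepsilon}

\begin{document}
\title{Higher cohomology operations and principal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Sen showed that, for $R=\Fp$ or a field of characteristic $0$, certain
systems of higher cohomology operations decide whether two $R$-good spaces, or two
maps between such spaces, are $R$-equivalent. We give a short proof. The operations
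are lifting obstructions in a tower of principal fibrations with $R$-local limit, so
different resolutions never have to be compared. The tower exists because the rows of
a certain double complex become exact on passing to homology.
\end{abstract}

\maketitle

\section*{Introduction}

We give a short proof of the theorem of Blanc and Sen \cite{BS} that an $R$-good
space is determined up to $R$-equivalence by its cohomology and a system of higher
cohomology operations, and of their companion theorem for maps. Throughout, $R$ is
$\Fp$ or a field of characteristic $0$.

There are two classical descriptions of a higher operation (see \cite{Ad,Ma,Sp,To}):
as an obstruction to making a diagram commute strictly, and as a cohomology class of a
universal example. The operations of \cite{BS} are defined in the first way. The proof
becomes short when they are read in the second.

\begin{example}
Let $g\colon\oW{0}\to\oW{1}$ be a map between products of Eilenberg--Mac~Lane spaces
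of $R$-modules (\emph{$R$-GEMs}), with homotopy fiber $E$. A map $z\colon Z\to E$
consists of a family of cohomology classes of $Z$ and a nullhomotopy witnessing that
$g$ vanishes on them. A nullhomotopy of a composite $\oW{0}\to\oW{1}\to\oW{2}$ gives a
map $\kappa\colon E\to\Omega\oW{2}$, and $[\kappa z]$ is a value of the associated
secondary operation. It is zero exactly when $z$ lifts to the homotopy fiber of
$\kappa$.
\end{example}

\begin{topic}{The basic argument}
Blanc and Sen start from a resolution $V_\bullet$ of the cohomology of $Y$, with one
$R$-GEM $\oW{n}$ of new generators in each dimension $n$. They realize it by a tower
$\cW$ of cosimplicial spaces $\W{n}$ under $Y$, called a \emph{sequential
realization}, with limit $W$. We argue as follows.

\smallskip\noindent\textbf{(a)} Taking either the ordinary limit or the totalization
of each $\W{n}$ gives a tower of principal fibrations, classified by maps to
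$\Omega^{n-1}\oW{n}$. The operations are the obstructions to lifting maps and
homotopies through these towers.

\smallskip\noindent\textbf{(b)} It follows that $\lim W$ is $R$-local. A zigzag of
$R$-equivalences from $Y$ to $Z$ therefore turns the given map $Y\to\lim W$ into a map
$Z\to\lim W$. So the operations vanish on $Z$, whichever $\cW$ was chosen.

\smallskip\noindent\textbf{(c)} The space $\Tot W$ is the $R$-completion of $Y$. This
gives the converse, and also the theorem for maps.

\smallskip\noindent\textbf{(d)} The data needed to build $\W{n}$ from $\W{n-1}$ amount
to one cycle in a double complex of abelian groups. The exactness of $V_\bullet$
provides it.
\end{topic}

\begin{topic}{Main results}
The following statements are due to Blanc and Sen, and we keep their lettering.
The terms are defined below.

\begin{thma}
Every CW resolution of the cohomology of $Y$ has a cofibrant sequential realization.
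\end{thma}
\noindent See Theorem \ref{tres}. The two main theorems are:

\begin{thmc}
An isomorphism between the cohomologies of two $R$-good spaces, compatible with primary
operations, comes from a zigzag of $R$-equivalences if and only if the higher
operations vanish coherently for one, or equivalently for every, sequential
realization.
\end{thmc}
\noindent See Theorem \ref{tspace}.

\begin{thmd}
Two maps between $R$-good spaces which agree in cohomology are $R$-equivalent if and
only if their higher operations vanish coherently for one, or equivalently for every,
sequential realization.
\end{thmd}
\noindent See Theorem \ref{tmap}.

No finite type or nilpotence hypothesis is made, and no result of \cite{BS} is used.
Two definitions in \cite{BS} need a small adjustment if they are to serve their
purpose; these are explained in Remarks \ref{rreedy} and \ref{rends}.
\end{topic}

\begin{topic}{Earlier work}
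In \cite{BS}, independence of $\cW$ is deduced from Theorem B of that paper, which
joins any two sequential realizations by a zigzag of split weak equivalences. The dual
theory of Blanc, Johnson and Turner \cite{BJT} takes the same route. Step (b) makes
that theorem unnecessary, and we do not reprove it. The folding polytopes of \cite{BS}
are replaced by the contraction of a simplex to a vertex. Step (d) is a linear form of
the descending induction in \cite[Appendix A]{BS}; we do not treat the extension to
mapping algebras given there.

The tower $\Tot\W{n}$ was studied by Basu, Blanc and Sen \cite{BBS}, who identified
its spectral sequence with the unstable Adams spectral sequence. Obstruction theory for
totalizations goes back to Bousfield \cite{B1}; see \cite{Bl,BRS} for related
obstruction theories in Andr\'e--Quillen cohomology. Step (c) is essentially a case of
Bousfield's theorem \cite[Theorem 6.5]{B2}. We include a direct proof by the
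bicosimplicial method, which is also his.
\end{topic}

\begin{topic}{Organization}
Section \ref{sback} lists the standard facts we use. Section \ref{sreal} describes
sequential realizations and their towers of principal fibrations, and Section
\ref{scomp} identifies $\Tot W$. Theorems C and D are proved in Sections \ref{sspace}
and \ref{smap}, and Theorem A in Appendix \ref{app}.
\end{topic}

\section{Background}\label{sback}

Spaces are pointed simplicial sets, and maps and homotopies are pointed. As in
\cite{BS}, the spaces $Y$ and $Z$ are connected. We write $[A,B]$ for morphisms in the
homotopy category, $A\otimes K$ for $A\wedge K_+$, and $\rH_*$ for reduced homology
with coefficients in $R$.

\begin{topic}{Cosimplicial spaces}\label{scos}
For a cosimplicial space $X$, let $\lim X$ be its limit, which is the equalizer of
$d^0,d^1\colon X^0\to X^1$. A \emph{coaugmentation} $Z\to X$ is a map $Z\to\lim X$.
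There are natural maps
\[
\lim X\longrightarrow\Tot X=\map(\Delta^\bullet,X)\longrightarrow X^0 .
\]
We use the following facts from \cite{BK}.
\begin{enumerate}
\item $\Tot$ preserves limits and takes Reedy (trivial) fibrations to (trivial)
fibrations. It takes levelwise weak equivalences of Reedy fibrant objects to weak
equivalences \cite[X, \S5]{BK}.
\item A cosimplicial simplicial $R$-module $M$ is Reedy fibrant \cite[X, 4.9]{BK}. If
its terms are connected and $\pi^s\pi_*M=0$ for $s>0$, then its homotopy spectral
sequence collapses and $\pi_*\Tot M\to\pi^0\pi_*M$ is an isomorphism
\cite[IX, \S5; X, \S\S6--7]{BK}.
\item $\holim$ commutes with limits and with $\Tot$. It takes objectwise fibrations to
fibrations, and objectwise weak equivalences between diagrams of Kan complexes to weak
equivalences \cite[XI, \S\S3--5]{BK}.
\end{enumerate}

A \emph{restricted} cosimplicial space has cofaces but no codegeneracies. The functor
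forgetting codegeneracies has a right adjoint $\F$, with
\begin{equation}\label{eF}
(\F A)^r=\prod_{[r]\epic[k]}A^k .
\end{equation}
The matching map of $\F A$ in degree $r$ omits the factor $A^r$. Hence $\F$ takes
levelwise (trivial) fibrations to Reedy (trivial) fibrations. By adjunction,
$\lim\F A$ is the equalizer of $d^0,d^1\colon A^0\to A^1$, and $\Tot\F A$ is the space
of families of unpointed maps $\Delta^k\to A^k$ commuting with the cofaces.
\end{topic}

\begin{topic}{Local spaces and completion}\label{sloc}
An \emph{$R$-equivalence} is a map inducing an isomorphism on $\rH_*$. A Kan complex
$U$ is \emph{$R$-local} if $\map_*(-,U)$ takes $R$-equivalences to weak equivalences.
A simplicial $R$-module is $R$-local, since maps into it are classified by cohomology.
The class of $R$-local Kan complexes is closed under homotopy equivalences, pullbacks
along fibrations, and limits of towers of fibrations.

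Let $\tR A$ be the reduced free simplicial $R$-module on $A$, so that
$\pi_*\tR A=\rH_*A$. The functor $\tR$ is a simplicially enriched monad on spaces. We
take the $R$-completion to be
\[
\eta_A\colon A\longrightarrow R_\infty A=\holim_{[j]\in\Delta}\tR^{j+1}A ,
\]
which agrees with the usual one by \cite[XI, 4.4]{BK}. If $A$ is a simplicial
$R$-module, the action $\tR A\to A$ supplies an extra codegeneracy, so $\eta_A$ is a
weak equivalence. A space $A$ is \emph{$R$-good} if $\eta_A$ is an $R$-equivalence.
Two maps $f_0,f_1$ are \emph{$R$-equivalent} if $R_\infty f_0\simeq R_\infty f_1$.
\end{topic}

\begin{topic}{Algebras and their resolutions}\label{salg}
Fix an infinite limit cardinal $\lambda$. Let $\Theta$ be the full subcategory of the
homotopy category on the $R$-GEMs $\prod_{m\geq1}K(A_m,m)$ with $\dim_RA_m<\lambda$.
A \emph{$\Theta$-algebra} is a functor $B\mapsto\Gamma\{B\}$ from $\Theta$ to pointed
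sets which preserves finite products. The basic example is $\HT Y=[Y,-]$, the
cohomology of $Y$ with its primary operations. For $B,B'\in\Theta$, the Yoneda lemma
gives
\begin{equation}\label{eyon}
\Hom(\HT B,\Gamma)=\Gamma\{B\},\qquad \HT(B\times B')=\HT B\amalg\HT B' .
\end{equation}

A \emph{CW resolution} $\vare\colon V_\bullet\to\HT Y$ is an augmented simplicial
$\Theta$-algebra with two properties.
\begin{enumerate}
\item For every $B\in\Theta$, the augmented simplicial abelian group
$V_\bullet\{B\}\to[Y,B]$ is acyclic.
\item There are $\oW{k}\in\Theta$ and maps $\oV{k}:=\HT\oW{k}\to V_k$, annihilated by
$d_i$ for $i\geq1$, whose degeneracies give $V_r=\coprod_{[r]\epic[k]}\oV{k}$.
\end{enumerate}
By \eqref{eyon}, $\vare$ is a class $\alpha_0\in[Y,\oW{0}]$. Similarly, for $n\geq1$
the restriction of $d_0$ to $\oV{n}$ is an \emph{attaching class}
$\alpha_n\in V_{n-1}\{\oW{n}\}$. It is a Moore cycle: all its faces vanish, where for
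$n=1$ the only face is $\vare$.

The skeleton $\sk_nV_\bullet$ consists of the summands with $k\leq n$. To extend a map
$\sk_{n-1}V_\bullet\to U_\bullet$ over it is to choose an element of $U_n\{\oW{n}\}$
whose $0$-th face is the image of $\alpha_n$ and whose other faces vanish.
\end{topic}

\begin{remark}\label{rcard}
As in \cite{BS}, we take $\lambda$ large enough for $\HT Y$ to have a CW resolution.
This is always possible. Suppose $\sk_{n-1}V_\bullet$ has been built, with
$V_{n-1}=\HT X$; for $n=0$, put $X=Y$. The faces are represented by maps into $X$. Let
$A_*$ be the quotient of $\rH_*X$ by their images. Take $\oW{n}=\prod_mK(A_m,m)$, and
let $\alpha_n$ correspond to the quotient maps under
$[X,K(A,m)]=\Hom_R(\rH_mX,A)$. Every Moore cycle $X\to B$ factors through $\alpha_n$,
and so becomes a boundary. All spaces that occur have cardinality at most
$\max(\aleph_0,|R|,|Y|)$, so any larger $\lambda$ will do. If $R$ is $\Fp$ or
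$\mathbb{Q}$ and $\rH_*Y$ has finite type, then $\lambda=\aleph_0$ suffices.
\end{remark}

\section{Realizing resolutions by principal fibrations}\label{sreal}

In this section we recall the construction of \cite[\S2]{BS}, writing each stage as a
pullback, and compute its effect on $\lim$ and $\Tot$.

\begin{topic}{Path-loop complexes}
Let $n\geq1$ and $G\in\Theta$. A \emph{path-loop complex} for $(G,n)$ is a sequence of
Kan complexes
\[
D^{-1}\xrightarrow{\delta}D^0\xrightarrow{\delta}\cdots\xrightarrow{\delta}D^{n-1}
\longrightarrow *\longrightarrow *\longrightarrow\cdots,\qquad\delta\delta=*,
\]
such that $D^{n-1}\simeq G$, every other $D^k$ is contractible, and each map
$\delta\colon D^{k-1}\to L^k:=\ker(\delta|_{D^k})$ is a fibration. This is the left
Reedy fibrant replacement used in \cite{BS}. The fibration sequences
$L^{k-1}\to D^{k-1}\to L^k$ show that $L^0\simeq\Omega^{n-1}G$.

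The terms $D^k$ with $k\geq0$ form a restricted cosimplicial space $D$, with
$d^0=\delta$ and $d^i=*$ for $i\geq1$. Define a second one by
$\tD^k=D^k\times D^{k-1}$ and
\[
d^0(u,v)=(\delta u,u),\qquad d^1(u,v)=(*,\delta v),\qquad d^i=*\quad(i\geq2).
\]
The projection $\tD\to D$ is a levelwise fibration, so $\F\tD\to\F D$ is a Reedy
fibration. On equalizers we find $\lim\F D=L^0$ and
$\lim\F\tD=\{(\delta v,v)\}\cong D^{-1}$, and the map between them is $\delta$.
\end{topic}

\begin{topic}{Attaching a path-loop complex}
Let $X$ be a cosimplicial space with a coaugmentation $y$, which we regard as a coface
$d^0\colon X^{-1}:=Y\to X^0$. An \emph{attaching map} is a family
$F^k\colon X^k\to D^k$ $(k\geq-1)$ with
\begin{equation}\label{eatt}
F^{k+1}d^0=\delta F^k,\qquad F^{k+1}d^i=*\quad(1\leq i\leq k+1).
\end{equation}
Equivalently, it is a cochain map from the Moore cochain complex
\[
C^kX=X^k\Big/\bigcup_{1\leq i\leq k}d^iX^{k-1},
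\]
whose differential is induced by $d^0$. Its components with $k\geq0$ form a restricted
cosimplicial map $X\to D$. Using the adjoint $X\to\F D$, put
\begin{equation}\label{epb}
X[F]:=X\times_{\F D}\F\tD .
\end{equation}
Then $\lim X[F]=\lim X\times_{L^0}D^{-1}$, where $\lim X\to L^0$ is the restriction of
$F^0$. Thus $(y,F^{-1})$ is a coaugmentation of $X[F]$ lifting $y$.
\end{topic}

\begin{defn}\label{dseq}
A \emph{sequential realization} $\cW$ of a CW resolution $V_\bullet\to\HT Y$ is a tower
of cosimplicial spaces $\W{n}$ with coaugmentations $y_n\colon Y\to\W{n}$, built as
follows.
\begin{enumerate}
\item $\W{0}$ is constant at a Kan model of $\oW{0}$, and $y_0$ represents $\alpha_0$.
\item For $n\geq1$, we have $\W{n}=\W{n-1}[F]$ and $y_n=(y_{n-1},F^{-1})$. Here $F$ is
an attaching map to a path-loop complex for $(\oW{n},n)$, and $F^{n-1}$ represents
$\alpha_n$ under the isomorphism $\HT\W{n-1}\cong\sk_{n-1}V_\bullet$ supplied
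inductively by Lemma \ref{lreal}.
\end{enumerate}
It is \emph{cofibrant} if $C^k\W{n-1}\to D^k$ is injective whenever
$-1\leq k\leq n-1$. We write $W$ for the limit of the tower, $y$ for its
coaugmentation, and $p\colon\Tot W\to\oW{0}$ for the projection.
\end{defn}

\begin{remark}\label{rreedy}
The pullback \eqref{epb} is the object $\widehat{\mathbf W}{}^\bullet_{[n]}$ of
\cite[\S2]{BS}, where it is then replaced by a Reedy cofibrant object. That last step
is incompatible with strict coaugmentations. Indeed, if $X$ is Reedy cofibrant, then
$(d^0,d^1)\colon X^0\vee X^0\to X^1$ is injective, so $\lim X=*$. One must either omit
the replacement, as we do, or understand coaugmentations as maps to $\Tot$. The proof
covers the second reading too: see \S\ref{scoh}.
\end{remark}

\begin{lemma}\label{lreal}
Each $\W{n}$ is Reedy fibrant with terms in $\Theta$ up to homotopy, and
$\HT\W{n}\cong\sk_nV_\bullet$ over $\HT Y$. The same holds for $W$, with
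$\HT W\cong V_\bullet$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. For $n\geq1$, the map $\pi\colon\W{n}\to\W{n-1}$ is a pullback
of a Reedy fibration, and \eqref{eF} gives
\[
\W{n}^r\ =\ \W{n-1}^r\times\prod_{[r]\epic[k]}D^{k-1}
\ \simeq\ \W{n-1}^r\times\prod_{[r]\epic[n]}\oW{n}.
\]
Let $h^k\colon\W{n}^k\to D^{k-1}$ be the projection indexed by the identity of $[k]$.
The projection indexed by $\sigma\colon[r]\epic[k]$ is then $h^k\sigma_*$. By the
definition of $\tD$,
\[
h^nd^0=F^{n-1}\pi,\qquad h^nd^1=\delta h^{n-1}\simeq*,\qquad h^nd^i=*\quad(i\geq2),
\]
where the nullhomotopy exists because $D^{n-2}$ is contractible. So $[h^n]$ extends
$\pi^*$ to a map $\sk_nV_\bullet\to\HT\W{n}$. This is an isomorphism, by the product
decomposition and \eqref{eyon}. Finally, $\pi$ is a trivial fibration in cosimplicial
degrees below $n$, which gives the claim for $W$.
\end{proof}

\begin{keylemma}\label{lkey}
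Let $T$ be $\lim$ or $\Tot$, and let $D$ be the path-loop complex used at stage $n$.
Then
\[
T\W{n}=T\W{n-1}\times_{T\F D}T\F\tD ,
\]
where $T\F\tD\to T\F D$ is a fibration of Kan complexes, $T\F\tD$ is contractible, and
$T\F D\simeq\Omega^{n-1}\oW{n}$.
\end{keylemma}

\begin{proof}
Both functors preserve pullbacks. For $T=\lim$, the map in question is
$\delta\colon D^{-1}\to L^0$, and there is nothing more to prove. For $T=\Tot$, it is a
fibration of Kan complexes by \S\ref{scos}(a), and we must identify its source and
target.

The space $\Tot\F D$ consists of families $u^k\colon\Delta^k\to D^k$ in which
$u^k|_{\partial\Delta^k}$ is prescribed by $u^{k-1}$. It is therefore the limit of a
tower, starting at a point, whose $k$-th map is a pullback of
\[
\map(\Delta^k,D^k)\longrightarrow\map(\partial\Delta^k,D^k).
\]
This is a trivial fibration for $k\neq n-1$. For $k=n-1$, it is a fibration whose fiber
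over the base point is equivalent to $\Omega^{n-1}\oW{n}$. Hence
$\Tot\F D\simeq\Omega^{n-1}\oW{n}$.

The space $\Tot\F\tD$ consists of families
$(u^k,v^k)\colon\Delta^k\to D^k\times D^{k-1}$ with $u^k=v^{k+1}d^0$ and
\begin{equation}\label{econe}
v^{k+1}d^1=\delta v^k,\qquad v^{k+1}d^i=*\quad(i\geq2).
\end{equation}
The remaining conditions, on $u^{k+1}d^i$, follow from these because
$d^0d^i=d^{i+1}d^0$. So $\Tot\F\tD$ is the space of families $(v^k)$ satisfying
\eqref{econe}. The cofaces appearing in \eqref{econe} preserve the vertex $0$, and so
commute with the standard contractions $\Delta^k\times\Delta^1\to\Delta^k$ to that
vertex. Precomposing with these contractions deforms the identity of $\Tot\F\tD$ to the
map sending $(v^k)$ to the family of constant maps $(v^0,\delta v^0,*,*,\dots)$. This
map factors through the contractible space $D^{-1}$.
\end{proof}

\begin{corollary}\label{cloc}
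The spaces $\lim W$ and $\Tot W$ are $R$-local Kan complexes.
\end{corollary}

\begin{proof}
The spaces $T\W{0}=\oW{0}$, $T\F D$ and $T\F\tD$ are $R$-local. Apply the Key Lemma and
the closure properties in \S\ref{sloc}.
\end{proof}

\begin{thm}\label{tres}
Every CW resolution of $\HT Y$ has a cofibrant sequential realization.
\end{thm}

The proof, which uses only Lemma \ref{lreal}, is given in Appendix \ref{app}.

\section{Comparing a resolution with the completion}\label{scomp}

We next identify $\Tot W$, by applying $R_\infty$ in each cosimplicial degree and
interchanging the two limits. Only Lemma \ref{lreal} is used, and $y$ may be any map
$Y\to\Tot W$ with $[py]=\alpha_0$.

\begin{prop}\label{pcomp}
In the homotopy category there is an isomorphism $\Tot W\cong R_\infty Y$ which
carries $y$ to $\eta_Y$.
\end{prop}

\begin{proof}
The complex $0\to\rH_*Y\to\rH_*W^0\to\rH_*W^1\to\cdots$ is exact, since its dual in
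degree $m\geq1$ is the acyclic complex $V_\bullet\{K(R,m)\}\to[Y,K(R,m)]$. Over a
field, a quasi-isomorphism is a chain homotopy equivalence. By the Dold--Kan
correspondence \cite[8.4.1]{We}, the map $\rH_*Y\to\rH_*W^\bullet$ is therefore a
cosimplicial homotopy equivalence, its source being constant.

Fix $j\geq0$. The functor $M\mapsto\pi_*\tR^jM$ on simplicial $R$-modules inverts weak
equivalences. So it factors through their homotopy category, which $\pi_*$ identifies
with the category of non-negatively graded vector spaces. Taking $M=\tR A$, we see that
$\pi_*\tR^{j+1}A$ is a functor of the graded vector space $\rH_*A$, naturally in $A$.
Any functor preserves cosimplicial homotopies, so
\[
\pi_*\tR^{j+1}Y\longrightarrow\pi_*\tR^{j+1}W^\bullet
\]
is a cosimplicial homotopy equivalence as well. By \S\ref{scos}(b), the composite
\[
\tR^{j+1}Y\longrightarrow\tR^{j+1}\Tot W\longrightarrow\Tot\tR^{j+1}W
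\]
is a weak equivalence. Its second arrow comes from the simplicial enrichment of $\tR$,
so these maps are compatible with the cosimplicial structure in $j$ and with the units.
Taking $\holim$ over $j$ and using \S\ref{scos}(c), we obtain a commutative square
\[
\begin{array}{ccc}
Y&\xrightarrow{\quad y\quad}&\Tot W\\[2pt]
{\scriptstyle\eta_Y}\big\downarrow&&\big\downarrow{\scriptstyle\Tot\eta}\\[2pt]
R_\infty Y&\xrightarrow{\quad\simeq\quad}&\Tot R_\infty W .
\end{array}
\]
The cosimplicial space $R_\infty W$ is Reedy fibrant, because its matching maps are
homotopy limits of those of the $\tR^{j+1}W$. The map $\eta\colon W\to R_\infty W$ is a
levelwise weak equivalence, because each $W^k$ is equivalent to a simplicial
$R$-module. Hence $\Tot\eta$ is a weak equivalence.
\end{proof}

\section{Higher cohomology operations}\label{sspace}

We now recall the operations of \cite[\S4]{BS} and prove Theorem C.

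\begin{defn}
Let $\cW$ be a sequential realization for $Y$, and let $\vth\colon\HT Y\to\HT Z$ be an
isomorphism. An \emph{$n$-strand} for $(\cW,Z,\vth)$, where $0\leq n\leq\infty$, is a
compatible family of coaugmentations $z_k\colon Z\to\W{k}$, for finite $k\leq n$, such
that $z_0^*=\vth\vare\colon V_0\to\HT Z$. The \emph{value} of an $(n-1)$-strand is
\[
\Val(z_{n-1})=[F^0z_{n-1}]\ \in\ [Z,L^0]\cong[Z,\Omega^{n-1}\oW{n}],
\]
where $F$ and $L^0$ belong to stage $n$. For $n\geq2$, this assignment is the $n$-th
order operation $\ops{Y}_n$. The system $\ops{Y}$ \emph{vanishes coherently} for
$(\cW,Z,\vth)$ if there is an $\infty$-strand.
\end{defn}

By the Key Lemma, extending $z_{n-1}$ to an $n$-strand means lifting $F^0z_{n-1}$
through the fibration $D^{-1}\to L^0$. As $D^{-1}$ is contractible, this can be done if
and only if $\Val(z_{n-1})=0$. Thus an $\infty$-strand is a compatible sequence of
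strands with vanishing values. It is also just a map $z\colon Z\to\lim W$ with
$(pz)^*=\vth\vare$.

\begin{thm}\label{tspace}
Let $Y$ and $Z$ be $R$-good, and let $\vth\colon\HT Y\to\HT Z$ be an isomorphism. The
following are equivalent.
\begin{enumerate}
\item $\ops{Y}$ vanishes coherently for $(\cW,Z,\vth)$, for some cofibrant sequential
realization $\cW$ for $Y$.
\item It does so for every cofibrant sequential realization for $Y$.
\item $\vth$ is induced by a zigzag of $R$-equivalences between $Y$ and $Z$.
\end{enumerate}
The word ``cofibrant'' may be omitted. In particular, $Y$ and $Z$ are $R$-equivalent
if and only if these conditions hold for some $\vth$.
\end{thm}

\begin{proof}
(c)$\Rightarrow$(b): The zigzag gives bijections $\beta\colon[Y,U]\to[Z,U]$, natural in
the $R$-local space $U$, which agree with $\vth$ for $U\in\Theta$. Let $\cW$ be any
sequential realization. By Corollary \ref{cloc} we may take $U=\lim W$ and choose
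$z\colon Z\to\lim W$ representing $\beta[y]$. Then $[pz]=\beta[py]=\vth(\alpha_0)$, so
$z$ is an $\infty$-strand.

(b)$\Rightarrow$(a): A cofibrant sequential realization exists, by Remark \ref{rcard}
and Theorem \ref{tres}.

(a)$\Rightarrow$(c): An $\infty$-strand $z$ for any $\cW$ gives a cospan
\[
Y\xrightarrow{\ y\ }\Tot W\xleftarrow{\ z\ }Z .
\]
Since $Y$ is $R$-good, $y$ is an $R$-equivalence by Proposition \ref{pcomp}. The map
$\vare=y^*p^*$ is onto, so $p^*$ is onto. From $z^*p^*=\vth\vare=\vth y^*p^*$ we get
$z^*=\vth y^*$. Thus $z$ is an $R$-equivalence too, and the cospan induces $\vth$.
\end{proof}

\section{Higher cohomology invariants for maps}\label{smap}

For maps we use the tower $\Tot\W{n}$, and lift homotopies with prescribed ends.
Let $f_0,f_1\colon Z\to Y$ induce the same map $\HT Y\to\HT Z$, and let $\cW$ be a
sequential realization for $Y$.

\begin{defn}
An \emph{$n$-strand} for $(\cW,f_0,f_1)$, where $0\leq n\leq\infty$, is a compatible
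family of cosimplicial maps $H_k\colon Z\otimes(\Delta^1\times\Delta^\bullet)\to\W{k}$,
for finite $k\leq n$, given on the two ends by $y_kf_0$ and $y_kf_1$. Equivalently,
$H_k$ is a homotopy from $y_kf_0$ to $y_kf_1$ in $\Tot\W{k}$. A $0$-strand exists
because $f_0^*=f_1^*$.

Given an $(n-1)$-strand, the composite $FH_{n-1}$ is a path in $\map_*(Z,\Tot\F D)$.
The maps $y_nf_0$ and $y_nf_1$ provide lifts $a_0,a_1$ of its endpoints to
$\map_*(Z,\Tot\F\tD)$. That space is contractible by the Key Lemma, so each $a_i$ is
joined to the base point by a path, unique up to homotopy. The images of these paths
close up $FH_{n-1}$ to a loop, whose class is the \emph{value}
\[
\Val(H_{n-1})\ \in\ \pi_1\map_*(Z,\Tot\F D)\cong[Z,\Omega^n\oW{n}].
\]
The system $\ops{f_0,f_1}$ of these operations \emph{vanishes coherently} for $\cW$ if
there is an $\infty$-strand.
\end{defn}

\begin{remark}\label{rends}
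The definition of a strand in \cite[\S5]{BS} displays the condition on the ends only in
cosimplicial degree $0$. It is needed in all degrees, and the proof of Theorem D there
uses it in that form. The obstruction is built from the same composites $FH_{n-1}$ as
there, but it must be taken relative to the ends. This accounts for $\Omega^n$ in place
of the printed $\Omega^{n-1}$. The example at the end of \cite[\S5]{BS}, where the
value lies in $[Z,\Omega\oW{1}]$, agrees with our indexing.
\end{remark}

\begin{lemma}
An $(n-1)$-strand extends to an $n$-strand if and only if its value is zero.
\end{lemma}

\begin{proof}
By the Key Lemma, an extension is a lift of the path $FH_{n-1}$ to a path from $a_0$ to
$a_1$. The value is zero exactly when $FH_{n-1}$ is homotopic, relative to its
endpoints, to a path which has such a lift. Now apply the covering homotopy property.
\end{proof}

\begin{thm}\label{tmap}
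Let $f_0,f_1\colon Z\to Y$ be maps of $R$-good spaces which induce the same map
$\HT Y\to\HT Z$. The following are equivalent.
\begin{enumerate}
\item $\ops{f_0,f_1}$ vanishes coherently for some cofibrant sequential realization
for $Y$.
\item It does so for every cofibrant sequential realization for $Y$.
\item $f_0$ and $f_1$ are $R$-equivalent.
\end{enumerate}
The word ``cofibrant'' may be omitted.
\end{thm}

\begin{proof}
Since cofibrant sequential realizations exist, it is enough to show that coherent
vanishing for an arbitrary $\cW$ is equivalent to (c). An $\infty$-strand is a homotopy
from $yf_0$ to $yf_1$ in the Kan complex $\Tot W$. By Proposition \ref{pcomp}, one
exists if and only if $\eta_Yf_0\simeq\eta_Yf_1$, that is,
\[
(R_\infty f_0)\eta_Z\simeq(R_\infty f_1)\eta_Z .
\]
Now $\eta_Z$ is an $R$-equivalence, and $R_\infty Y\simeq\Tot W$ is $R$-local by
Corollary \ref{cloc}. So this holds if and only if $R_\infty f_0\simeq R_\infty f_1$.
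\end{proof}

\appendix
\section{Proof of Theorem \ref{tres}}\label{app}

We construct the attaching maps by linear algebra, and then make them injective.

\begin{proof}[Proof of Theorem \ref{tres}]
For stage $0$, choose any representative of $\alpha_0$. Suppose that $X=\W{n-1}$ has
been built, with $X^{-1}=Y$.

\smallskip\noindent\textbf{I. The path-loop complex.}
Let $G$ be a simplicial $R$-module representing $\oW{n}$. Put $G_0=G$, and let
$G_j=P\Omega^{j-1}G$ be the standard path space for $j\geq1$. Let $\delta$ be the
composite $G_{j+1}\to\Omega^jG\subseteq G_j$. Then $D^k=G_{n-1-k}$, for
$-1\leq k\leq n-1$, is a path-loop complex.

For any space $A$, the pointed maps $A\to G_j$ form a chain complex of abelian groups
as $j$ varies. Its $j$-cycles are the maps $A\to\Omega^jG$, and its $j$-boundaries are
the nullhomotopic ones. So its $j$-th homology group is $[A,\Omega^jG]$.

\smallskip\noindent\textbf{II. The attaching map.}
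Consider the double complex
\[
M_{k,j}=\{f\colon X^k\to G_j\mid fd^i=0\text{ for }1\leq i\leq k\}
\qquad(-1\leq k\leq n-1,\ j\geq0),
\]
with commuting differentials $f\mapsto fd^0$ and $f\mapsto\delta f$. The Moore chain
functor $N_k$ on simplicial abelian groups is exact. Taking homology in $j$ first
therefore gives a spectral sequence with
\[
E^1_{k,j}=N_k[X^\bullet,\Omega^jG]=N_kV_\bullet\{\Omega^jG\}\quad(0\leq k\leq n-1),
\qquad E^1_{-1,j}=[Y,\Omega^jG],
\]
by Lemma \ref{lreal}. Here $\Omega^jG$ may be replaced by its base component, which
lies in $\Theta$, since all the $X^k$ are connected.

As $V_\bullet$ is a resolution, $E^2_{k,j}=0$ for $k<n-1$. Hence the Moore cycle
$\alpha_n\in E^2_{n-1,0}$ survives. That is, there is a cycle $(F^k)$ of the total
complex with $F^k\in M_{k,n-1-k}$ and $[F^{n-1}]=\alpha_n$. The cycle condition reads
$F^{k+1}d^0=\pm\delta F^k$. After adjusting the signs of the $F^k$ for $k<n-1$, this is
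\eqref{eatt}.

\smallskip\noindent\textbf{III. Cofibrancy.}
For $-1\leq k\leq n-1$, embed $C^kX$ in a contractible Kan complex by
$e^k\colon C^kX\to Q^k$. For $k\geq n$, put $Q^k=*$ and $e^k=*$. Let
\[
J^k=Q^k\times Q^{k+1},\qquad\delta(a,b)=(b,*).
\]
This is a path-loop complex with all terms contractible. The formula
$c\mapsto(e^kc,\,e^{k+1}d^0c)$ defines a cochain map $C^*X\to J$, injective in degrees
$\leq n-1$. Together with $F$ it gives an attaching map to $D\times J$, which still
represents $\alpha_n$ and is injective in those degrees. Use it to define $\W{n}$.
\end{proof}

\begin{topic}{Keeping the cofibrant replacements}\label{scoh}
We finish with the second reading in Remark \ref{rreedy}. Each stage, once built, is
now replaced by the source of a Reedy trivial fibration onto it. Coaugmentations are
maps to $\Tot$, attaching maps are taken in degrees $k\geq0$, and the lifts $y_n$ are
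part of the data.

Lemma \ref{lreal} is unaffected, and Proposition \ref{pcomp} was proved for such
coaugmentations. The tower $\Tot\W{n}$ only acquires extra trivial fibrations, which
affect neither locality nor the solvability of lifting problems. So the arguments of
Sections \ref{sspace} and \ref{smap} apply with $\Tot$ in place of $\lim$, the value of
a strand $z_{n-1}$ being $[Fz_{n-1}]\in[Z,\Tot\F D]$.

For existence, start with $\cW$ as in Theorem \ref{tres}. Suppose inductively that we
have a Reedy trivial fibration $W'_{[n-1]}\to\W{n-1}$ and a lift
$y'_{n-1}\colon Y\to\Tot W'_{[n-1]}$ of $y_{n-1}$. Precompose $F$ with this fibration,
enlarge its target by a factor $J$ as in Step III, form the pullback \eqref{epb}, and
let $W'_{[n]}$ be a Reedy cofibrant replacement of the result. Since the terms of $J$
are contractible,
\[
W'_{[n]}\longrightarrow W'_{[n-1]}\times_{\W{n-1}}\W{n}
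\]
is a Reedy trivial fibration. Hence $(y'_{n-1},y_n)$ lifts to $\Tot W'_{[n]}$, and the
induction continues.
\end{topic}

\end{document}
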